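\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{THEOREM}[section]
\newtheorem{pro}[theo]{PROPOSITION}
\newtheorem{lemma}[theo]{LEMMA}
\newtheorem{defn}[theo]{DEFINITION}
\newtheorem{cor}[theo]{COROLLARY}
\newenvironment{proof}{\noindent{\sf Proof.} }{\hfill$\Box$\medskip}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Atoms, stabilizers and modules over a tame skew category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an arbitrary group $G$ acting on a locally bounded category $\cc$, with finitely many orbits and with finite stabilizers of invertible order. We assume that the skew category is tame; this includes the Galois coverings of tame algebras. We prove that all its indecomposable modules are orbicular, that is, built from a single orbit of indecomposable $\cc$-modules, if and only if no finite dimensional indecomposable $\cc$-module is fixed by an element whose order is the characteristic. In that case we classify them by means of $\cc$-modules with virtually cyclic stabilizer. Those which are not summands of push-downs form tubes of rank one or two, and are governed by the infinite cyclic and the infinite dihedral group.
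\end{abstract}

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic $p\geq 0$. We call a group \emph{small} if it is finite and its order is invertible in $k$. We fix a locally bounded $k$-category $\cc$ and a group $G$ acting on it, with finitely many orbits of objects and with small stabilizers. Let $B$ be the finite dimensional algebra of the full subcategory of the skew category $\cc[G]$ on a set of orbit representatives. For a free action, C. Cibils and E. N. Marcos \cite{cm} show that $\cc[G]$ is equivalent to the Galois quotient $\cc/G$, that $\cc$ is the smash product of this quotient, and that $\cc$-modules are its graded modules.

The purpose of a covering is to compute \emph{all} the $B$-modules from $\cc$. P. Gabriel \cite{ga} achieved this in finite representation type, by pushing down finite dimensional $\cc$-modules. In infinite type this is not enough. P. Dowbor and A. Skowro\'nski \cite{ds} added modules built from infinite dimensional periodic $\cc$-modules, and obtained complete lists under hypotheses on the supports. An \emph{atom} is an indecomposable $\cc$-module $M$ with finite dimensional values, whose support lies in finitely many orbits of the stabilizer $G_M$ of its isomorphism class. A $B$-module is \emph{orbicular} if, as a $\cc$-module, it is a direct sum of translates of one atom. Dowbor studied this notion in \cite{do1,do2}, and constructed large families of non orbicular indecomposables. The question is whether tameness excludes them.

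For torsion-free groups, Yu. Drozd and S. Ovsienko \cite{dro,dr1} proved that $B$ is tame if and only if $\cc$ is, and showed that the modules which are not push-downs form families of homogeneous tubes. Dowbor \cite{do3} proved that in this setting the infinite stabilizers are cyclic. For groups without elements of order $p$, a description was announced in the abstract \cite{dr2}. We know of no proof, and it cannot hold as stated: it places every indecomposable with non trivial stabilizer in a homogeneous tube, which fails for the example closing this paper.

We answer the question for every group and in every characteristic. Consider the condition
\begin{itemize}
\item[$(*)$] the stabilizer of every finite dimensional indecomposable $\cc$-module is small.
\end{itemize}
These stabilizers are always finite. Hence $(*)$ holds if $G$ has no element of order $p$, in particular if $p=0$. We prove that for $B$ tame, all the indecomposable $B$-modules are orbicular if and only if $(*)$ holds. They are then classified by pairs $(M,U)$, where $M$ is an atom with virtually cyclic stabilizer and $U$ is an indecomposable module over a twisted group algebra of $G_M$. We make no hypothesis on supports or on the structure of $G$, and the action need not be free.

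In section \ref{pres} we collect facts on equivariant modules and their presentations. In section \ref{red} we set up a reduction procedure compatible with $G$. It is a variant of the algorithms of Drozd and Belitskii, see \cite{cb,se}, and the idea of reducing along a covering is that of \cite{dro}. Each step produces a quiver whose infinite components are lines. In section \ref{lines} we prove that a line always splits off. This is the main point. It combines a count of parameters, Auslander--Reiten duality and a Mackey decomposition. Section \ref{mod} contains the classification and its converse.

The limits of the result should be stated. For torsion-free groups it is essentially the work quoted above, with a different proof. Tameness is assumed for $B$, not for $\cc$. When $(*)$ fails we prove that non orbicular indecomposables exist, but we do not classify them.

\section{Equivariant modules and presentations}\label{pres}

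All the $\cc$-modules we consider have finite dimensional values. Each one is a direct sum of modules with local endomorphism ring \cite{ds,bc}, so Azumaya's uniqueness theorem applies.

A \emph{$G$-structure} on an object $X$ is a family of isomorphisms $\varphi_g:gX\to X$ with $\varphi_{gh}=\varphi_g\circ g(\varphi_h)$. It is \emph{projective} if this is only required up to non zero scalars. A finite dimensional $B$-module is the same as a $\cc$-module with a $G$-structure. By Maschke's Theorem for the stabilizers of objects, a $B$-module is projective if and only if it is projective over $\cc$. For the same reason, forgetting the $G$-structure commutes with radicals, socles, projective covers, injective hulls and the Nakayama functor $\nu$. If $Z$ has an $H$-structure we put $\Ind_H^GZ=\bigoplus_{g\in G/H}gZ$. The \emph{push-down} is $\Ind_1^G$.

\begin{defn}
A $G$-family consists of a $G$-set $I$, objects $Z_i$ for $i\in I$, and isomorphisms $\psi_{g,i}:gZ_i\to Z_{gi}$ which compose up to non zero scalars. For finite dimensional spaces $V=(V_i)$ we put $Z[V]=\bigoplus_i Z_i\otimes V_i$. A $G$-structure on $Z[V]$ is monomial if each $\varphi_g$ has the form $\bigoplus_i\psi_{g,i}\otimes v_{g,i}$.
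\end{defn}

For a monomial structure, $V_i$ is a module over a twisted group algebra of the stabilizer $G_i$, and
$$Z[V]=\bigoplus_{i\in I/G}\Ind_{G_i}^G(Z_i\otimes V_i).$$
Given spaces $R(i,j)$ of maps from $Z_i$ to $Z_j$, we write
$$R(V,V')=\prod_{i,j}R(i,j)\otimes\Hom_k(V_i,V'_j),\qquad D(V,V')=\prod_i\Hom_k(V_i,V'_i).$$
The spaces $R(i,j)$ will always be finite dimensional and permuted by the $\psi_{g,i}$.

We use the following remark repeatedly. Let a $G$-module be a product of spaces permuted by $G$, each non zero factor having a small stabilizer. Then its first cohomology vanishes, by Shapiro's Lemma and Maschke's Theorem.

\begin{lemma}\label{average}
Let $\fr(i,j)$ be spaces of maps which are closed under composition and nilpotent, and which vanish unless $G_i\cap G_j$ is small. Let $\varphi$ be a $G$-structure on $Z[V]$ with $\varphi_g\in(D(V,V)\oplus\fr(V,V))\psi_g$ for all $g$. Then $\varphi$ is conjugate under $1+\fr(V,V)$ to a monomial structure.
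\end{lemma}

\begin{proof}
The $D$-components of the $\varphi_g$ form a monomial structure. It differs from $\varphi$ by a $1$-cocycle with values in $1+\fr(V,V)$. The powers of $\fr$ give a finite filtration of this group, and the remark applies to each quotient.
\end{proof}

A \emph{presentation} $X$ is a map $x:P_1\to\rad P_0$, where $P_1$ and $P_0$ are projective $\cc$-modules. It is \emph{finite} if they are finite dimensional. A \emph{$G$-presentation} is a presentation with a $G$-structure. If $Y$ is given by $y:P_1'\to\rad P_0'$, we put
$$\Gamma(X,Y)=\Hom(P_1,P_1')\times\Hom(P_0,P_0'),\qquad \partial f=fx-yf.$$
The morphisms from $X$ to $Y$ are the $f\in\Gamma(X,Y)$ with $\partial f=0$. Let $cX=\operatorname{Coker}x$ and $tX=\operatorname{Ker}\nu x$. An indecomposable presentation with $P_0\neq0$ is the minimal presentation of $cX$, and then $tX$ is the Auslander--Reiten translate $\tau cX$.

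For $G$-presentations let $\Ext(X,Y)=\Hom(P_1,P_0')^G/\partial\Gamma(X,Y)^G$. Since $\Hom_B(P,-)$ is dual to $\Hom_B(-,\nu P)$, there is a natural isomorphism
\begin{equation}\label{ar}
\Ext(X,Y)^*\simeq\Hom_B(cY,tX).
\end{equation}

\emph{From now on $B$ is tame.} This means that the indecomposables of each dimension occur, up to isomorphism, in finitely many algebraic families over curves. By W. Crawley-Boevey \cite[Theorem D]{cb}, all but finitely many indecomposables $M$ of a given dimension satisfy $\tau M\simeq M$.

\begin{lemma}\label{codim}
Let $(X_a)$ be an algebraic family of $G$-presentations with non zero cokernels over an irreducible variety $A$. There is an indecomposable $B$-module which is a direct summand of $cX_a$ for all $a$ in a constructible subset of codimension at most one.
\end{lemma}

\begin{proof}
Shrinking $A$, the modules $cX_a$ form an algebraic family of some dimension $d$. The indecomposables of dimension at most $d$ occur in finitely many families $(M_s)$ over curves. The set of pairs $(a,s)$ such that $M_s$ is a summand of $cX_a$ is constructible and projects onto $A$. Hence its fibre over some $s$ has dimension at least $\dim A-1$.
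\end{proof}

\section{Reduction}\label{red}

\begin{defn}
A stage $\cs$ consists of a $G$-family $(X_i)_{i\in I}$ of non zero finite presentations, where $I$ has finitely many orbits and small stabilizers, together with subspaces $R(i,j)\subset\Gamma(X_i,X_j)$ and $N(i,j)\subset\Hom(P_1^i,\rad P_0^j)$ permuted by $G$. For $n\in N(V,V)$, let $X(V,n)$ be obtained by adding $n$ to the map of $X[V]$. These presentations are the objects of $\cs$. Writing $\delta$ for $\partial$ computed between the $X_i$, we require:
\begin{enumerate}
\item[(S1)] $RR\subset R$, $R^m=0$ for some $m$, and $RN+NR+\delta R\subset N$;
\item[(S2)] every morphism $X(V,n)\to X(V',n')$ lies in $D(V,V')\oplus R(V,V')$.
\end{enumerate}
\end{defn}

Each object of $\cc$ lies in the support of only finitely many $X_i$, so all the sums involved are locally finite. By (S2) the $X_i$ are pairwise non isomorphic, and their endomorphism rings are local.

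There is an \emph{initial stage}. Its $X_i$ are the presentations $0\to P$ and $P\to0$ with $P$ representable, and $R$ and $N$ consist of all the radical maps. Every presentation is isomorphic to one of its objects.

Given a stage, we put
$$N'=RN+NR,\qquad R'=\{r\in R\mid\delta r\in N'\}.$$
Note that $N'\neq N$ unless $N=0$. Since the groups $G_i\cap G_j$ are small, we can choose complements permuted by $G$:
$$N(i,j)=Q(i,j)\oplus(\delta R+N')(i,j).$$
We regard $Q$ as a locally finite quiver with vertex set $I$. Its representations are the pairs $(V,q)$ with $q\in Q(V,V)$. The $\psi_{g,i}$ make $G$ act on them, up to coherent scalar isomorphisms, in such a way that a $G$-structure on $(V,q)$ is a monomial structure on $X(V,q)$.

The \emph{shadow} of $X(V,n)$ is the representation $(V,q)$, where $q$ is the $Q$-component of $n$. The object is \emph{normal} if $n-q\in N'(V,V)$.

\begin{lemma}\label{shadow}
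\begin{enumerate}
\item Taking $D$-components is a functor from the objects of $\cs$ to their shadows, and its kernel is nilpotent.
\item Let $X$ and $Y$ be normal, and let $f\in\Gamma(X,Y)$ with $\partial f\in N'$. Then $f=d+r$, where $d$ is a morphism of shadows and $r\in R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d+r$ is a morphism from $X(V,n)$ to $X(V',n')$, then
$$dn-n'd+\delta r+(rn-n'r)=0.$$
The $Q$-component of this equation gives the first statement. If both objects are normal, it follows in addition that $\delta r\in N'$. This is the second statement for $\partial f=0$. In general $1+f$ is an isomorphism from $X\oplus Y$ to the normal object obtained by adding $\partial f$ to its map, and we apply this case.
\end{proof}

For a representation $T=(V,q)$ we write $X(T)=X(V,q)$. By the Lemma, $X(T)\simeq X(T')$ if and only if $T\simeq T'$, and $\End X(T)$ is local if $\End T$ is.

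\begin{lemma}\label{quiver}
Each component of $Q$ is a Dynkin quiver, a Euclidean quiver, or a line $\mathbb{A}_\infty^\infty$.
\end{lemma}

\begin{proof}
Suppose that a finite connected subquiver is neither Dynkin nor Euclidean. It is wild, so it has a family of pairwise non isomorphic indecomposables $T_s$ over a surface. Discarding finitely many $s$, the modules $cX(T_s)$ are non zero. If $\Ind_1^GcX(T_s)$ and $\Ind_1^GcX(T_{s'})$ have a common non zero summand, then $T_s\simeq gT_{s'}$ for some $g$. Only finitely many $g$ preserve the support. So an indecomposable $B$-module occurs for only finitely many $s$, contradicting Lemma \ref{codim}.

Hence an infinite component has type $\mathbb{A}_\infty$, $\mathbb{D}_\infty$ or $\mathbb{A}_\infty^\infty$. Its stabilizer has finitely many orbits on it, which leaves only the last type.
\end{proof}

The \emph{full representation} of a line has $k$ at each of its vertices and invertible maps. Its endomorphism ring is $k$.

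\begin{pro}\label{normal}
Let $X$ be a $G$-presentation whose underlying presentation is isomorphic to an object of $\cs$.
\begin{enumerate}
\item $X$ is isomorphic to a normal object $X(V,q+n)$ with a monomial structure, where $q$ and $n\in N'(V,V)$ are $G$-invariant.
\item The indecomposable summands of $(V,q)$ are finite dimensional or are full representations of lines.
\item Assume that the finite dimensional summands have small stabilizers, which is true under $(*)$. Then we may take $(V,q)=T[U]$ with a monomial structure, where $(T_a)_{a\in J}$ is a $G$-family of pairwise non isomorphic indecomposables with finitely many orbits.
\end{enumerate}
\end{pro}

\begin{proof}
By (S2) and Lemma \ref{average} we may assume that $X=X(V,m)$ has a monomial structure. Then $m$ is invariant. Since $H^1(G,R'(V,V))=0$, there is an invariant $r\in R(V,V)$ with $m\equiv q+\delta r$ modulo $N'$. Conjugation by $1-r$ changes $m$ by $-\delta r$ modulo $N'$. This proves the first statement.

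A representation of a line with finite dimensional values is a direct sum of interval representations \cite{bo}. The stabilizer of the line contains a translation. If a half-line occurred in $(V,q)$, so would all its translates, and some $V_i$ would be infinite dimensional. This proves the second statement.

The dimensions of the $V_i$ are bounded, so the summands fall into finitely many orbits. The stabilizer of a finite dimensional summand $T_a$ fixes the indecomposable presentation $X(T_a)$. Hence it fixes a finite dimensional indecomposable $\cc$-module or an object, and it is small under $(*)$.

Each $T_a$ has a projective structure for its stabilizer. For a line this is clear. Otherwise it amounts to splitting an extension of a small group by $1+\rad\End T_a$, and the obstructions vanish by Maschke's Theorem. We obtain a $G$-family with $(V,q)\simeq T[U]$.

Let $\fr(a,b)$ be the space of non isomorphisms from $T_a$ to $T_b$. It is zero between two lines. On $V_i$, an element of $\fr(U,U)$ acts through the radical of the endomorphism ring of the finitely many summands which are non zero at $i$. Since $\dim V_i$ is bounded, $\fr$ is nilpotent. Lemma \ref{average} makes the structure monomial, and the conjugation used preserves $q$ and $N'(V,V)$.
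\end{proof}

\begin{lemma}\label{next}
In the situation of Proposition \ref{normal}(3), assume that all the $T_a$ are finite dimensional. Then
$$X_a^+=X(T_a),\quad R^+(a,b)=\fr(a,b)\oplus R'(T_a,T_b),\quad N^+(a,b)=N'(T_a,T_b)$$
define a stage $\cs^+$. Moreover $X$ is an object of $\cs^+$ with a monomial structure.
\end{lemma}

\begin{proof}
The new map $\delta$ vanishes on $\fr$, and it sends $r\in R'$ to $\delta r+rq-qr\in N'$. Both $\fr$ and $R'$ are nilpotent, and $R'$ is stable under multiplication by $D$. This gives (S1). The objects of $\cs^+$ are normal objects of $\cs$, so Lemma \ref{shadow}(2) gives (S2).
\end{proof}

\section{Lines}\label{lines}

In this section we fix a stage, a line of its quiver, the full representation $\Lambda$ of this line and its stabilizer $H$. Put $L=X(\Lambda)$. Since $\End\Lambda=k$, both $\Lambda$ and $L$ have a projective $H$-structure. Let $K$ be the twisted group algebra of $H$ for the inverse cocycle. For a finite dimensional $K$-module $U$ we call
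$$W(U)=\Ind_H^G(L\otimes U)$$
a \emph{line object}. It is a normal object with $n=0$. We write $R'(X,Y)$ and $N'(X,Y)$ for the spaces attached to normal objects $X$ and $Y$.

\begin{lemma}\label{group}
The group $H$ is infinite and virtually cyclic. The algebra $K$ is Morita equivalent to a finite product of copies of $k\mathbb{Z}$ and $kD_\infty$, and $kD_\infty$ occurs only if $p\neq2$.
\end{lemma}

\begin{proof}
The kernel $F$ of the action on the line is small, and $H/F$ is $\mathbb{Z}$ or $D_\infty$. A reflection cannot reverse an arrow, so it fixes a vertex, and then $p\neq2$. By Clifford theory for $F$, the algebra $K$ is a product of matrix algebras over twisted group algebras of subgroups of finite index of $H/F$. These subgroups are $\mathbb{Z}$ or $\mathbb{Z}/2*\mathbb{Z}/2$, and their twisted group algebras are untwisted.
\end{proof}

For a line object $W$, the unipotent group $1+R'(W,W)^G$ acts by conjugation on the affine space of the $G$-presentations $W+n$ with $n\in N'(W,W)^G$. The orbit of $W$ has dimension the rank of
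\begin{equation}\label{onto}
\partial:R'(W,W)^G\longrightarrow N'(W,W)^G.
\end{equation}
Orbits of unipotent groups on affine varieties are closed (Kostant--Rosenlicht). So if (\ref{onto}) is onto the action is transitive, and otherwise every orbit has positive codimension.

\begin{lemma}\label{generic}
There is a non zero line object $W_0=W(U_0)$ such that (\ref{onto}) is onto and $tW_0\simeq cW_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{group}, the variety of simple $K$-modules of some dimension has an irreducible component $\mathcal{U}$ meeting infinitely many isomorphism classes. These classes all have the same dimension, so they have positive codimension in $\mathcal{U}$. The spaces $N'(W(U),W(U))^G$ and $R'(W(U),W(U))^G$ are finite sums of spaces of invariants of small groups. Hence they form vector bundles over $\mathcal{U}$.

The total space $A$ of the first bundle parametrizes the $G$-presentations $W(U)+n$. By Lemma \ref{shadow} they are indecomposable, so they are the minimal presentations of indecomposable $B$-modules. By the same Lemma, two of them are isomorphic only if the modules $U$ are isomorphic. For a fixed $U$ they are isomorphic only if they lie in the same orbit, since $\End_KU=k$.

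If (\ref{onto}) were never onto, every isomorphism class would have codimension at least two in $A$, contradicting Lemma \ref{codim}. So it is onto on a non empty open subset of $\mathcal{U}$. This subset provides infinitely many non isomorphic indecomposables $cW(U)$ of bounded dimension. By Crawley-Boevey's Theorem one of them is fixed by $\tau$.
\end{proof}

We record a consequence of (\ref{ar}). Let $X^+$ and $X^-$ be $G$-presentations with $cX^+\simeq tX$ and $tX^-\simeq cX$. A map $cY\to tX$ lifts to a morphism $Y\to X^+$, and a map $cX\to tY$ comes from a morphism $X^-\to Y$. By naturality we obtain:
\begin{itemize}
\item[(D)] If $0\neq\xi\in\Ext(X,Y)$, there is a morphism $f:Y\to X^+$ with $f\xi\neq0$. If $0\neq\xi\in\Ext(Y,X)$, there is a morphism $f:X^-\to Y$ with $\xi f\neq0$.
\end{itemize}

\begin{lemma}\label{mackey}
For all line objects $W$ and $W'$, the map $\partial:R'(W,W')^G\to N'(W,W')^G$ is onto.
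\end{lemma}

\begin{proof}
First let $W=W_0$, and let $\xi\in N'(W_0,W')^G$. For every morphism $f:W'\to W_0$ we have $f\xi\in N'(W_0,W_0)^G$ by (S2), so $f\xi$ is zero in $\Ext$. By (D) with $W_0^+=W_0$, so is $\xi$. By Lemma \ref{shadow}(2) we can write $\xi=\partial(d+r)$. Here $\partial d=0$, since both objects have $n=0$. This proves the assertion for $W_0$.

Now let $W=W(U)$ and $W'=W(U')$. The map of the statement is the product over $g\in H\backslash G/H$ of the maps
$$\partial\otimes1:\big(R'(L,gL)\otimes Z\big)^{H_g}\longrightarrow\big(N'(L,gL)\otimes Z\big)^{H_g},$$
where $H_g=H\cap gHg^{-1}$ and $Z=\Hom_k(U,gU')$.

Fix $g$, and let $Z$ vary among the finite dimensional projective representations of $H_g$ with this cocycle. The spaces $R'(L,gL)$ and $N'(L,gL)$ are products over pairs of vertices, and the pairs have small stabilizers. So source and target are exact functors of $Z$. Therefore the class of those $Z$ for which the map is onto is closed under quotients. By the first paragraph it contains $\Hom_k(U_0,gU'')$ for every $U''$.

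Given $Z$, we can choose $U''$ such that the restriction of $gU''$ to $H_g$ maps onto $U_0\otimes Z$. Indeed, if $H_g$ has finite index in $gHg^{-1}$ we induce $U_0\otimes Z$. Otherwise $H_g$ is finite, and a representation induced from a normal infinite cyclic subgroup of finite index is free over $H_g$. Then $\Hom_k(U_0,gU'')$ maps onto $U_0^*\otimes U_0\otimes Z$, and hence onto $Z$.
\end{proof}

\begin{lemma}\label{translate}
\begin{enumerate}
\item A $G$-presentation whose underlying presentation is a direct sum of translates of $L$ is isomorphic to a line object.
\item For every line object $W$ there are line objects $W^\pm$ with $cW^+\simeq tW$ and $tW^-\simeq cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first statement the shadow is a direct sum of translates of $\Lambda$. By Proposition \ref{normal} the presentation is isomorphic to some $W(U)+n$. By Lemma \ref{mackey} the map (\ref{onto}) is onto, so this is conjugate to $W(U)$.

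The presentation $L$ is indecomposable and not finite, so both its terms are non zero. Hence $L$ is the minimal presentation of $cL$, and $\nu L$ is the minimal injective copresentation of $tL$. Both modules are non zero, and their endomorphism rings are quotients of the local ring $\End L$. Forgetting the $G$-structure in $tW_0\simeq cW_0$ and using Azumaya's Theorem, we see that $tL$ is isomorphic to a translate of $cL$.

Let $W^+$ be the minimal presentation of $tW$, and let $\nu W^-$ be the minimal injective copresentation of $cW$. Their underlying presentations are direct sums of translates of $L$, and the first statement applies.
\end{proof}

\begin{lemma}\label{vanish}
Let $W$ be a line object, and let $Y$ be any normal object with a monomial structure. Then $N'(W,Y)^G$ and $N'(Y,W)^G$ map to zero in $\Ext$.
\end{lemma}

\begin{proof}
Let $\xi\in N'(W,Y)^G$. For a morphism $f:Y\to W^+$ we have $f\xi\in N'(W,W^+)^G$, which is zero in $\Ext$ by Lemma \ref{mackey}. So $\xi$ is zero in $\Ext$ by (D). The other case uses $W^-$ in the same way.
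\end{proof}

To turn this vanishing into a direct decomposition we need an elementary fact. Given an idempotent $e$, an element $z$ is \emph{off-diagonal} if $eze=(1-e)z(1-e)=0$.

\begin{lemma}\label{split}
In an associative algebra, let $\fr$ be a nilpotent subalgebra and let $\fn$ be a finite dimensional $\fr$-bimodule, both stable under multiplication by an idempotent $e$. Let $x$ satisfy $[\fr,x]\subset\fn$ and $[e,x]\in\fn$. Assume that for every $y\in x+\fn$ commuting with $e$, the off-diagonal elements of $\fn$ lie in $[\fr,y]$. Then $x$ is conjugate under $1+\fr$ to an element of $x+\fn$ commuting with $e$.
\end{lemma}

\begin{proof}
We use induction on $\dim\fn$, the case $\fn=0$ being clear. Write $x=y+z$, where $z=[e,[e,x]]\in\fn$ is off-diagonal and $y$ commutes with $e$. Choose $a\in\fr$ with $z=[a,y]$. Put
$$\fn_1=\fr\fn+\fn\fr,\qquad \fr_1=\{b\in\fr\mid[b,y]\in\fn_1\},$$
$$x_1=(1+a)^{-1}x(1+a)=x-(1+a)^{-1}[a,x].$$
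Then $x_1\in y+\fn_1$, and $\fn_1$ is a proper subspace of $\fn$. The space $\fr_1$ contains $\fr^2$ and is stable under multiplication by $e$. It does not change if $y$ is replaced by another element of $x+\fn$. So if $y'\in x_1+\fn_1$ commutes with $e$, and an off-diagonal element of $\fn_1$ is written as $[b,y']$ with $b\in\fr$, then $b\in\fr_1$. Hence $(x_1,\fr_1,\fn_1)$ satisfies the hypotheses.
\end{proof}

\begin{pro}\label{splitline}
Let $X$ be as in Proposition \ref{normal}(3), and assume that $\Lambda$ is one of the $T_a$. Then $X\simeq W\oplus Y$, where $W$ is a non zero line object, and $Y$ is a normal object with a monomial structure whose shadow has no translate of $\Lambda$ as a summand.
\end{pro}

\begin{proof}
We work in $\End_B(P_1\oplus P_0)$. Let $x$ be the map of $X$, and let $e$ be the projection of $T[U]$ onto the translates of $\Lambda$. We apply Lemma \ref{split} to the algebra $(\fr(U,U)\oplus R'(V,V))^G$ and the bimodule $\fn=N'(V,V)^G$. Only its last hypothesis needs to be checked.

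An element $y\in x+\fn$ commuting with $e$ defines a direct sum $(W+n)\oplus Y$. The first summand is conjugate to $W$ under $1+R'(W,W)^G$, and this conjugation preserves $N'$. By Lemma \ref{vanish}, an off-diagonal element of $\fn$ equals $[a,y]$ for some invariant off-diagonal $a\in\Gamma$. By Lemma \ref{shadow}(2) we have $a=d+r$, where $r\in R'$ and $d$ is an endomorphism of the shadow. As $d$ is off-diagonal, it lies in $\fr(U,U)$.
\end{proof}

\section{Modules}\label{mod}

\begin{pro}\label{decomp}
Assume $(*)$. Every $G$-presentation is isomorphic to some $Z[U]$ with a monomial structure. Here $(Z_a)$ is a $G$-family of pairwise non isomorphic presentations, whose endomorphism rings are local with residue field $k$. Each $Z_a$ is either finite or the presentation $L$ of a line of some stage.
\end{pro}

\begin{proof}
Using the initial stage, it is enough to treat an object $X=X(V,m)$ of a stage with a monomial structure. We use induction on the lexicographically ordered triple
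$$\Big(\dim X,\quad\dim N(V,V)^G,\sum_{(i,j)\in(I\times I)/G}\dim N(i,j)\Big),$$
where $\dim X$ is the dimension of the $B$-module $P_1\oplus P_0$. All three entries are finite. If $N=0$, then $X=X[V]$ has the required form. Otherwise we apply Proposition \ref{normal}, which does not change the triple.

If a line occurs, then $X\simeq W\oplus Y$ by Proposition \ref{splitline}, and induction applies to $Y$. No translate of $L$ is a summand of $Y$, as one sees from the shadow. So the two families can be joined.

If no line occurs, we pass to $\cs^+$. The second entry becomes $\dim N'(V,V)^G$. If $q\neq0$ it decreases, because $q$ is invariant and does not lie in $N'$. If $q=0$ the $T_a$ are simple, so $J\subset I$ and $X_a^+=X_a$. Then the second entry does not increase, and the third decreases since $N'\neq N$.
\end{proof}

Let $\mathcal{A}$ be a set of representatives for the $G$-orbits of isomorphism classes of atoms with virtually cyclic stabilizer. Finite groups count as virtually cyclic.

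\begin{theo}\label{main}
Let $B$ be tame and assume $(*)$.
\begin{enumerate}
\item Every $M\in\mathcal{A}$ has a projective $G_M$-structure. Fix one, let $K_M$ be the twisted group algebra for the inverse cocycle, and put $\Phi_M(U)=\Ind_{G_M}^G(M\otimes U)$.
\item The modules $\Phi_M(U)$, where $M\in\mathcal{A}$ and $U$ runs over the finite dimensional indecomposable $K_M$-modules, form a complete and irredundant list of the indecomposable $B$-modules.
\item If $G_M$ is finite, then $K_M$ is semisimple and these modules are the indecomposable summands of the push-down of $M$.
\item If $G_M$ is infinite, then $K_M$ is Morita equivalent to a finite product of copies of $k\mathbb{Z}$ and $kD_\infty$. Moreover $\Phi_M$ identifies its Auslander--Reiten quiver with a union of components of the quiver of $B$. These are stable tubes of rank one or two.
\end{enumerate}
\end{theo}

\begin{proof}
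Apply Proposition \ref{decomp} to the minimal presentation of a $B$-module and take cokernels. The module becomes a direct sum of modules $\Ind_{G_M}^G(M\otimes U)$, for distinct $M\in\mathcal{A}$ and for certain projective structures on them.

Every $M\in\mathcal{A}$ appears in this way. Indeed it has a structure for a trivial or infinite cyclic subgroup of finite index of $G_M$, and it is a $\cc$-summand of the induced $B$-module. This proves the first statement. It also shows that $\End M$ has residue field $k$, and that $M=cL$ for a line of some stage when $G_M$ is infinite.

For a $B$-module $X$, let $\Psi_M(X)$ be the quotient of $\Hom_\cc(M,X)$ by the maps which are not split monomorphisms. It is a $K_M$-module, whose dimension is the multiplicity of $M$ in $X$. We have $\Psi_M\Phi_M=\mathrm{id}$, and $\Psi_{M'}\Phi_M=0$ for $M'\neq M$. Every non zero summand of $\Phi_M(U)$ contains $M$. Hence $\Phi_M$ preserves indecomposables, and the list is irredundant.

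Any other projective structure on $M$ can be rescaled so as to agree with the chosen one modulo $\rad\End M$. The corresponding functor $\Phi_M'$ then has the same properties. An indecomposable $X$ is isomorphic to some $\Phi'_M(U)$ with $U$ indecomposable. Applying the first paragraph to $X\oplus\Phi_M(U)$, and then $\Psi_M$, we obtain
$$X\oplus\Phi_M(U)\simeq\Phi_M''(U)\oplus\Phi_M''(U)$$
for a third structure. By the Krull--Schmidt Theorem $X\simeq\Phi_M(U)$. This proves the second statement. The third follows from $(*)$ and from $\Phi_M(K_M)\simeq\Ind_1^GM$.

Let $G_M$ be infinite. Lemma \ref{group} describes $K_M$. The components of $k\mathbb{Z}$ are homogeneous tubes. For $p\neq2$ so are those of $kD_\infty$, except for two tubes of rank two.

Let $X=\Phi_M(U)$ be indecomposable. By Lemma \ref{translate}, $\tau X$ is in the image of $\Phi_M$. There is a non split exact sequence of finite dimensional $K_M$-modules ending in $U$. Its image under $\Phi_M$ does not split over $B$, but splits over $\cc$. The almost split sequence $\eta$ ending in $X$ is a push-out of this image, so it splits over $\cc$ too.

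Hence the terms of $\eta$ are in the image of $\Phi_M$, and $\Psi_M\eta$ is exact. It does not split, for otherwise the middle term of $\eta$ would be isomorphic to $X\oplus\tau X$. If $h:U_1\to U$ is not a retraction, neither is $\Phi_M(h)$, which therefore lifts to the middle term of $\eta$. Applying $\Psi_M$ lifts $h$. So $\Psi_M\eta$ is almost split. Thus $\Phi_M$ carries every mesh of $K_M$ to a mesh of $B$, which proves the last statement.
\end{proof}

The next result shows that the hypothesis $(*)$ cannot be weakened.

\begin{theo}\label{converse}
Let $B$ be tame. All the indecomposable $B$-modules are orbicular if and only if $(*)$ holds.
\end{theo}

\begin{proof}
One implication is Theorem \ref{main}. Let $M$ be a finite dimensional indecomposable whose stabilizer is not small. Run the procedure of Proposition \ref{decomp} on the minimal presentation of $\Ind_1^GM$. Its decomposition into finite presentations induces a decomposition of each shadow into finite dimensional representations, so no line occurs.

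If all the $T_a$ which appear had small stabilizers, the procedure would end with $M\simeq cX_i$ at some stage, and $G_M=G_i$ would be small. So the quiver $Q$ of some stage has a finite dimensional indecomposable $T$ fixed by an element $s$ of order $p$.

The element $s$ fixes no vertex of $Q$. An automorphism of a finite oriented tree fixes a vertex, so the support of $T$ is not a tree. By Lemma \ref{quiver} it is a cycle, and $s$ rotates it freely. The representations of this cycle with an $\langle s\rangle$-structure are the representations of the quotient cycle.

Take the one with invertible maps whose monodromy is a unipotent Jordan block $u$ of size $p+1$. Its pull-back has monodromy $u^p$, which has one Jordan block of size $2$ and $p-1$ blocks of size $1$. Applying $cX(-)$ we obtain a module $E$ with an $\langle s\rangle$-structure, whose equivariant endomorphism ring is local. As a $\cc$-module,
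$$E\simeq M_2\oplus M_1^{p-1}.$$
The modules $M_1$ and $M_2$ are non zero and indecomposable, since their presentations are indecomposable and fixed by $s$. They are not translates of each other, because these presentations have different dimensions.

Suppose that all the indecomposable summands of $\Ind_{\langle s\rangle}^GE$ are orbicular. Then this module equals $Y_1\oplus Y_2$, where $Y_i$ is a direct sum of translates of $M_i$. But $E$ is an $\langle s\rangle$-summand of it with local endomorphism ring. So $E$ is a summand of $Y_1$ or of $Y_2$, which is impossible.
\end{proof}

In the language of gradings, Theorem \ref{main} gives the following.

\begin{cor}
Let $\mathcal{B}$ be a tame locally bounded category with finitely many objects. Let it be graded by a group $G$ without elements of order $p$, the components of degree $\neq1$ lying in the radical. Every finite dimensional indecomposable $\mathcal{B}$-module can be graded by a $G$-set $G/H$ with $H$ virtually cyclic. If $G$ is a torsion group, every finite dimensional module is a direct summand of a finite dimensional $G$-graded module.
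\end{cor}

\begin{proof}
The smash product $\mathcal{B}\#G$ is locally bounded, and it is a Galois covering of $\mathcal{B}$ by \cite{cm}. The module $\Phi_M(U)$ is graded by $G/G_M$. In a torsion group the virtually cyclic subgroups are finite.
\end{proof}

We end with two examples, both for $p\neq2$. Let $\cc$ be the line with vertex set $\mathbb{Z}$ and alternating orientation, and let $G=D_\infty$ be generated by the reflections in $0$ and $2$. Then $B$ is hereditary of type $\widetilde{\mathbb{D}}_4$. The full representation is an atom with stabilizer $D_\infty$, and it provides two of the three tubes of rank two. So the dihedral case of Theorem \ref{main} does occur.

Next consider the algebra of C. Geiss and J. A. de la Pe\~na \cite{gp}. It has arrows $a_1,a_2:1\to2$ and $b_1,b_2:2\to3$, and relations $b_1a_1=b_2a_2$ and $b_2a_1=b_1a_2$. In the arrows $a_1\pm a_2$ and $b_1\pm b_2$ it is gentle, hence tame. Grade it by $\mathbb{Z}/2$, with $a_2$ and $b_2$ odd. The covering is the incidence category of the poset with three levels of two elements each. The radical of the projective at a minimal element is indecomposable and is fixed by the group. It has an irreducible map to a projective, so it lies in no stable tube. Thus atoms with finite non trivial stabilizer need not lie in tubes, contrary to the statement in \cite{dr2}.

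\end{document}
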